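\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\sat}{sat}

\title{Graphs with uncomputable saturation density exist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{$H$-saturated} if it has no copy of $H$ but gains one whenever an edge is added.
The least number $\sat(n,H)$ of edges in such a graph on $n$ vertices is $O(n)$, and a basic problem in graph saturation is to find the limit of $\sat(n,H)/n$.
We show that this problem has no general solution.
For every real $\alpha\in[0,1]$ that an algorithm can approximate from above, there is a connected graph $H$ for which the limit exists and equals $a+\alpha/b$, where $a$ and $b$ are positive integers.
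Hence the limit can be irrational, transcendental, and even uncomputable.
We also show that no algorithm decides whether a finite family of graphs has an induced-saturated graph.
\end{abstract}

\section{Introduction}

Graphs are finite and have neither loops nor parallel edges.
We write $K_n$ for the complete graph on $n$ vertices and $G\vee G'$ for the join of $G$ and $G'$.
An \emph{embedding} of $H$ in $G$ is an injection from $V(H)$ to $V(G)$ that sends edges to edges, and its image is a \emph{copy} of $H$.

A graph $G$ is \emph{$H$-saturated} if it has no copy of $H$, but adding any new edge creates one.
It is \emph{$H$-induced-saturated} if it has no induced copy of $H$, but adding or deleting any edge creates one.
Each notion comes with a basic question.
Saturated graphs always exist, and one asks how sparse they can be.
Induced-saturated graphs need not exist, and one asks when they do.
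Both questions have mostly been answered one family of graphs at a time, and this paper concerns the possibility of a general answer.

Let $\sat(n,H)$ be the minimum number of edges in an $H$-saturated graph on $n$ vertices.
Erd\H{o}s, Hajnal, and Moon~\cite{EHM} determined it for complete graphs, and K\'aszonyi and Tuza~\cite{KT} proved that $\sat(n,H)=O(n)$ for every $H$.
We call
\[
\sigma(H)=\lim_{n\to\infty}\frac{\sat(n,H)}{n}
\]
the \emph{saturation density} of $H$ whenever the limit exists; Tuza~\cite{Tuza} conjectured that it always does.
Every saturation density below $1$ has the form $1-1/r$ for an integer $r$.
This was stated by Truszczy\'nski and Tuza~\cite{TT}, and a correct proof was given by Calbet and Freschi~\cite{CF}.
Cameron and Puleo~\cite{CP} found a general lower bound, which determines $\sigma(H)$ for all threshold graphs and all disjoint unions of cliques.
Many other cases are collected in the survey~\cite{Survey}.
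To our knowledge, all saturation densities found so far are rational.

We show that the general situation is very different.
A real number $\alpha$ is \emph{upper semicomputable} if some algorithm lists the rationals greater than $\alpha$.
Every computable real is upper semicomputable.
So is the uncomputable real $1-\sum_{i\in K}2^{-i}$, where $K\subseteq\{1,2,\ldots\}$ is the halting set.

\begin{theorem}\label{thm:main}
For every upper semicomputable $\alpha\in[0,1]$, there are a connected graph $H$ and positive integers $a,b$ such that
\[
\lim_{n\to\infty}\frac{\sat(n,H)}{n}=a+\frac{\alpha}{b}.
\]
\end{theorem}

\begin{corollary}\label{cor:main}
The saturation density of a connected graph can be a quadratic irrational, and it can be transcendental.
Moreover, there is a connected graph $H$ for which $\sigma(H)$ exists and the following hold.
\begin{enumerate}
\item No algorithm decides, given a rational $q$, whether $\sigma(H)<q$.
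\item For every computably axiomatized theory that proves only true statements of arithmetic, there is a rational $q<\sigma(H)$ such that the theory does not prove that $\sat(n,H)\ge qn$ for all large $n$.
\end{enumerate}
\end{corollary}

Thus no effective method for proving lower bounds can approach the saturation density of this one graph.
Undecidability is known in dense extremal problems, by work of Hatami and Norin~\cite{HN} on homomorphism inequalities and of Li and Liu~\cite{LL} on hypergraph Tur\'an densities.
We do not use those results.

We turn to induced saturation.
Martin and Smith~\cite{MS} showed that the path on four vertices has no induced-saturated graph.
Such graphs do exist for all longer paths~\cite{Dvorak,BGJMS}, for odd cycles other than the triangle~\cite{Behrens}, and for even cycles, where the last cases were recently settled by Choi~\cite{Choi}.
The same question has been studied for a family $\mathcal H$ of graphs~\cite{AC}.
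Here a graph on at least two vertices is \emph{$\mathcal H$-induced-saturated} if it has no induced copy of a member of $\mathcal H$, but adding or deleting any edge creates one.
The first step in the proof of Theorem~\ref{thm:main} shows that this question has no general answer either.

\begin{theorem}\label{thm:induced}
No algorithm decides, given a finite family $\mathcal H$ of graphs, whether an $\mathcal H$-induced-saturated graph exists.
\end{theorem}

In Section~\ref{sec:rules}, we encode computations by local rules on regular graphs.
This step follows the classical ideas of the tiling problem~\cite{Berger}; layered trees like ours are used for local verification in~\cite{FGKS}.
The main task is to make a single forbidden graph enforce an arbitrary local rule at every vertex.
We define this graph $H$ in Section~\ref{sec:properties}, construct sparse $H$-saturated graphs in Sections~\ref{sec:free} and~\ref{sec:add}, and show in Section~\ref{sec:lower} that they are asymptotically optimal.
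The lower bound starts from the weight argument of Cameron and Puleo~\cite{CP}.
The idea of using saturation to force a partition into large cliques comes from constructions of Pikhurko~\cite{Pikhurko} and of Chakraborti and Loh~\cite{CL} for families of forbidden graphs.
Theorem~\ref{thm:induced} is proved in Section~\ref{sec:induced}.

\section{Local rules}
\label{sec:rules}

The \emph{$\rho$-ball} at a vertex $x$ is the subgraph, rooted at $x$, formed by the vertices at distance at most $\rho$ from $x$ and the edges with an end at distance less than $\rho$ from $x$.

\begin{lemma}\label{lem:ball}
Let $A$ be a $\rho$-ball in a $\Delta$-regular graph, and let $\phi$ embed $A$ in a graph of maximum degree at most $\Delta$.
Then $\phi(A)$ is the $\rho$-ball at the image of the root.
\end{lemma}

\begin{proof}
A vertex $v$ at distance less than $\rho$ from the root has degree $\Delta$ in $A$, so every edge at $\phi(v)$ belongs to $\phi(A)$.
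The claim follows by induction on the distance from the root.
\end{proof}

A \emph{rule} consists of integers $\Delta\ge3$ and $\rho\ge1$, a set of \emph{allowed} $\rho$-balls of $\Delta$-regular graphs, taken up to isomorphism, and a subset of \emph{marked} balls.
A \emph{model} is a non-empty $\Delta$-regular graph in which every $\rho$-ball is allowed.
A vertex of a model is \emph{marked} if its ball is marked.
Disjoint unions of models are models.
If a rule has a model, then its \emph{value} is the infimum, over all models, of the proportion of marked vertices.

\begin{proposition}\label{prop:rule}
Given a program that lists a set $E$ of rationals, one can compute a rule with the following properties.
If $E=\emptyset$, then the rule has no model.
If $E=\mathbb Q\cap(\beta,1]$ for some $\beta\in[0,1)$, then the rule has value $\beta$.
\end{proposition}

\begin{proof}
For a sequence of bits $b_1b_2\cdots$, let $x_\ell=\sum_{i\le\ell}b_i2^{-i}$.
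Build a deterministic Turing machine whose single tape initially holds $b_i$ in square $i$, for every $i\ge1$.
It searches for an $\ell$ with $x_\ell\in E$, and it accepts once it has read $b_1,\ldots,b_\ell$ and seen $x_\ell$ listed.
We arrange that the head starts on square $1$, does not move in the first step, and never leaves the tape.
We also arrange that the machine runs forever, and changes nothing after accepting.
Thus by time $j\ge1$ the head has visited no square beyond $j$.

The \emph{content} of a square is its symbol, together with the state if the head is there.
The next content of square $i$ is a function $\tau$ of the contents of squares $i-1,i,i+1$.
A neighboring square that is missing, or does not hold the head, may be replaced here by a dummy symbol $\#$.

\medskip\noindent\textbf{Step 1}: tableaux.

Suppose that the machine has accepted $b_1b_2\cdots$ by time $J\ge1$.
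The corresponding \emph{tableau} has vertices $(j,a)$ for $0\le j\le J$ and $0\le a<2^j$.
Join $(j,a)$ to its \emph{successor} $(j,a+1)$ and to its \emph{children} $(j+1,2a)$ and $(j+1,2a+1)$, whenever these exist.
Divide row $j$ into $j+1$ consecutive \emph{segments}, where the $i$th has $2^{j-i}$ vertices for $i\le j$ and the last has one vertex.
If $(j,a)$ is in the $i$th segment, then its label consists of
\begin{itemize}
\item its \emph{level} $j\bmod 3$ and its \emph{position} $a\bmod 3$;
\item a \emph{flag} if it is the last vertex of its segment;
\item the bit $b_i$;
\item the triple of contents of squares $i-1,i,i+1$ at time $j$, with $\#$ for squares $0$ and $j+2$.
\end{itemize}
Mark a vertex if its bit is $1$ or it is the last vertex of its row.
Of the $2^{J+1}-1$ vertices, exactly $J+1+\sum_{i\le J}b_i(2^{J-i+1}-1)$ are marked.
This number lies between $2^{J+1}x_J$ and $2^{J+1}x_J+J+1$.

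If $E=\emptyset$, then there is no tableau.
Suppose $E=\mathbb Q\cap(\beta,1]$.
In every tableau the marked proportion is at least $x_J>\beta$.
On the other hand, the terminating expansion of any dyadic $x\in(\beta,1)$ is accepted, and its tableaux have marked proportion tending to $x$ as $J\to\infty$.
So the infimum is $\beta$.

\medskip\noindent\textbf{Step 2}: tableaux can be recognized locally.

In any graph with labels as above, call an edge \emph{horizontal} if its ends have the same level.
Otherwise, call the end whose level is greater by one modulo $3$ a \emph{child}, and the other end its \emph{parent}.
A \emph{row} is a component of the spanning subgraph of horizontal edges.
Tableaux satisfy the following conditions.
\begin{enumerate}
\item[(T1)] The ends of a horizontal edge have different positions; the one whose position is greater by one modulo $3$ is called the successor.
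Every vertex has at most one parent, one successor, and one predecessor.
A vertex of position $a$ has either no children or exactly two: a left child of position $2a$, and a right child that is the successor of the left one.
A vertex without a parent has level $0$, position $0$, two children, and no horizontal edge.
\item[(T2)] If $v'$ is the successor of $v$ and one of them has children, then both do, and the left child of $v'$ is the successor of the right child of $v$.
Every horizontal edge arises in this way or joins two children of one vertex.
\item[(T3)] A vertex without a successor is flagged, and so are its children.
For any other vertex, the left child is not flagged, and the right child is flagged exactly when its parent is.
\item[(T4)] An unflagged vertex has the same bit and triple as its successor.
If a flagged vertex has a successor, then the last two entries of its triple are the first two entries of the successor's triple.
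A triple starts with $\#$ if there is no predecessor, and ends with $\#$ if there is no successor.
\item[(T5)] A vertex with a successor has the bit of its parent, and its middle entry is $\tau$ applied to the triple of its parent.
A vertex without a successor has its own bit as middle entry, together with the head in the initial state if it has no parent.
No childless vertex has a non-accepting state in its middle entry.
\end{enumerate}
Conversely, suppose that a labeled graph satisfies these conditions.
By (T1) and (T2), every row is either a single vertex without a parent or the set of children of a row half as large.
Since the graph is finite, every row descends from a single vertex, so every component has the shape of a tableau.
By (T3), the flags cut the rows into the correct segments.
By (T4), (T5), and induction on $j$, row $j$ records the computation at time $j$, and the last row shows the accepting state.
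Thus every component is a tableau.

\medskip\noindent\textbf{Step 3}: removing the labels.

Number the possible labels $2,\ldots,L$, and let $\Delta=2L+20$.
A \emph{switch} between two cliques deletes an edge $aa'$ of one and an edge $cc'$ of the other, and adds $ac$ and $a'c'$.
To encode a disjoint union of tableaux, take two copies $K_v,K'_v$ of $K_{\Delta+1}$ for each vertex $v$.
Make one switch between $K_v$ and $K_w$ for each edge $vw$, and $\ell$ switches between $K_v$ and $K'_v$ if $v$ has label $\ell$.
Tableaux have maximum degree at most $5$, so all switches can use different vertices.

The result is $\Delta$-regular, and an edge lies in a triangle exactly when it lies inside one of the original cliques.
So the cliques, the switches, and the labeled graph can be read off locally.
Conversely, a $\Delta$-regular graph is such an encoding exactly when three things hold: the edges in triangles span disjoint copies of $K_{\Delta+1}$ minus a matching that cover all vertices, the other edges form switches arranged as above, and the decoded graph satisfies (T1)--(T5).
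An algorithm can test all of this in the balls of some constant radius $\rho$.
Allow the balls that pass the test, and mark the vertices of $K_v\cup K'_v$ when $v$ is marked.
The encoding preserves the marked proportion, so this rule is as required.
\end{proof}

\section{Properties of the graph $H$}
\label{sec:properties}

Until the end of Section~\ref{sec:lower}, fix a rule with parameters $\Delta,\rho$ that has a model, and let $\beta$ be its value.
Let
\[
\zeta=\Delta+4\qquad\text{and}\qquad h=2\zeta\Delta+2.
\]
The construction uses two large integers $M$ and $m$, which are specified in~\eqref{eq:parameters}.

\subsection*{Expansions}

Let $B$ be a $\Delta$-regular graph and let $\Lambda\subseteq V(B)$.
The \emph{expansion} $X(B,\Lambda)$ has a \emph{cell} $C_x$ for each $x\in V(B)$, with $m+1$ vertices if $x\in\Lambda$ and $m$ vertices otherwise.
For each neighbor $y$ of $x$, the cell $C_x$ contains a set $Z_{xy}$ of $\zeta$ \emph{plugs} and a set $Y_{xy}$ of $M$ \emph{sockets}.
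These $2\Delta$ sets are disjoint, and the remaining vertices of the cell are \emph{plain}.
There are two types of edges.
\begin{enumerate}
\item Two vertices of $C_x$ are adjacent unless one is in $Z_{xy}$ and the other is in $Y_{xy}$ for the same $y$.
\item For adjacent $x$ and $y$, every vertex of $Z_{xy}$ is adjacent to every vertex of $Y_{yx}$.
\end{enumerate}
The following facts are immediate.
\begin{enumerate}
\item[(X1)] A plug has $M$ neighbors outside its cell, a socket has $\zeta$, and a plain vertex has none. These neighbors lie in a single cell.
\item[(X2)] Every edge between two cells joins a plug and a socket.
\item[(X3)] Every vertex of $C_x$ has degree $|C_x|-1$. A plug has at most $m-M$ neighbors in its own cell.
\end{enumerate}
If $B$ is a model and $\Lambda$ is its set of marked vertices, then we write $X(B)$.
If a proportion $x$ of the vertices of $B$ is marked, then $X(B)$ has average degree $m-1+g(x)$, where
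\[
g(x)=\frac{(m+1)x}{m+x}.
\]
Note that $g$ is an increasing bijection of $[0,1]$.

\subsection*{Pictures}

Let $B$ be a model, and let $u\in C_x$ and $v\in C_y$ be distinct non-adjacent vertices of $X(B)$, possibly with $x=y$.
Let $U$ be the set of vertices of $B$ within distance $\rho$ of $x$ or $y$.
The \emph{picture} with \emph{roots} $u,v$ is the subgraph of $X(B)$ induced by the cells indexed by $U$.
A plug of a picture is \emph{active} if the $M$ sockets adjacent to it in another cell belong to the picture.
All plugs in the cell of a root are active.

The \emph{type} of a picture records, up to isomorphism, the graph $B[U]$, its marked vertices, and for each root its cell and the set $Z_{\cdot\cdot}$ or $Y_{\cdot\cdot}$ containing it, if any.
Pictures of the same type are isomorphic.
The number of types is bounded in terms of $\Delta$ and $\rho$, independently of $M$ and $m$.
So from $\Delta$ and $\rho$ alone we can compute an integer $\nu\ge h$ such that a collection of pictures of distinct types has at most $\nu$ cells and at most $\nu$ roots in total.
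Set
\begin{equation}\label{eq:parameters}
M=100\nu^3,\qquad m=100\nu^2M+1,\qquad m_0=m-\zeta\Delta-1.
\end{equation}
Thus $m$ is odd and is a computable function of $\Delta$ and $\rho$.
Every cell has at least $0.99m$ plain vertices, and its non-plugs form a clique on at least $m_0+1$ vertices.

\subsection*{The graph $H$}

Let $H_0$ be the disjoint union of one picture of each type that occurs in a model.
Let $R$ be its set of roots, and let $p=|R|$.
In each cell of $H_0$, choose $2\nu$ plain vertices that are not roots, and call them \emph{helpers}.
Let $S_0$ consist of all roots, active plugs, and helpers, and let
\[
s=|S_0|-p+2\qquad\text{and}\qquad t=2s+p-2.
\]
Since $p+2\nu\le|S_0|\le4\nu^2$, we have
\begin{equation}\label{eq:sizes}
2h<s<t,\qquad 6(h+1)t\le M,\qquad 100\Delta hM\le m.
\end{equation}
We use these inequalities without further comment.
Define two more graphs.
\begin{itemize}
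\item $H_1$ consists of a clique $Q_1$ on $m_0$ vertices and $h+1$ further vertices. Each further vertex is adjacent to $3t$ vertices of $Q_1$, and these neighborhoods are disjoint. Let $S_1$ be a set of $s$ vertices of $Q_1$.
\item $H_2$ consists of disjoint cliques $Q_2$ and $Q_3$ on $m_0-1$ and $\lceil3m/4\rceil$ vertices, together with edges from one vertex $z^*\in Q_3$ to $2M$ vertices of $Q_2$. Let $S_2$ consist of $z^*$ and $s-1$ of its neighbors in $Q_2$.
\end{itemize}
The graph $H$ is obtained from the disjoint union of $H_0,H_1,H_2$ by adding all edges inside $R$, which we call \emph{root edges}, and all edges between different sets among $S_0,S_1,S_2$.
Every cell contains helpers, so $H$ is connected.
The \emph{blocks} of $H$ are the cells of $H_0$ and the cliques $Q_1,Q_2,Q_3$.

Let $S=S_0\cup S_1\cup S_2$.
For distinct $u,v\in R$ and for $j\in\{1,2\}$, let
\[
W_{uv}=(R\setminus\{u,v\})\cup S_1\cup S_2\qquad\text{and}\qquad W_j=S\setminus S_j.
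\]
All of these sets have exactly $t$ vertices.
In words, they are the intended ways to place part of $H$ on the clique $K_t$ of a graph $K_t\vee G'$.
The sets $W_{uv}$ will force a picture around every vertex of $G'$.
The sets $W_1$ and $W_2$ will exclude $H_1$ and $H_2$ from $G'$, and this makes the pictures fit together.

\begin{lemma}\label{lem:pieces}
Every component of $H-S$ has at most $m_0$ vertices.
For $j\in\{1,2\}$, the graph $H-W_j$ is the disjoint union of $H_j$ and some components of $H-S$.
\end{lemma}

\begin{proof}
Every edge of $H_0$ between two cells has an active plug as an end.
So each component of $H_0-S_0$ lies in one cell and has at most $m+1-2\nu\le m_0$ vertices.
The graph $H_1-S_1$ has $m_0+h+1-s\le m_0$ vertices, and $H_2-S_2$ consists of two cliques with fewer than $m_0$ vertices each.
The second statement holds because every edge leaving $H_j$ ends in $W_j$.
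\end{proof}

For an edge $e$ of $H$, let $c(e)$ be the number of common neighbors of its ends, and let $D(e)$ be the larger degree of its ends.

\begin{lemma}\label{lem:weights}
If $e=uv$ is a root edge, then $W_{uv}$ is a clique of $t$ common neighbors of $u$ and $v$, and $D(e)\ge t+m$.
Every other edge $e$ satisfies $c(e)>t$ and $c(e)+D(e)>2t+m$.
\end{lemma}

\begin{proof}
The set $R\cup S_1\cup S_2$ is a clique on $t+2$ vertices, and every root has at least $m-1$ further neighbors in its picture.
This proves the first statement.
The other edges are of four kinds, and in each case the stated bounds suffice.

If $e$ lies inside a block, then $D(e)\ge c(e)\ge2m/3$.

If $e$ is any other edge of $H_0$, $H_1$, or $H_2$, then one end has at least $3t$ neighbors in a clique containing the other end, and the latter end has degree at least $m_0-1$.
So $c(e)\ge3t-1$ and $D(e)\ge m_0-1$.

Suppose that $e$ joins $y\in S_0$ to $S_1\cup S_2$.
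Its common neighbors include the rest of $S_1\cup S_2$ and at least $2\nu-1$ helpers in the cell of $y$.
Also, $y$ has degree at least $m-1$ in $H_0$.
So $c(e)\ge t-p+2\nu$ and $D(e)\ge t-p+m+1$, where $p\le\nu$.

If $e$ joins $S_1$ to $S_2$, then $c(e)\ge|S|-2=t+s-2$ and $D(e)\ge t+m_0-1$.
\end{proof}

\section{The graph $K_t\vee X(B,\Lambda)$ has no copy of $H$}
\label{sec:free}

\begin{proposition}\label{prop:free}
For every expansion $X$, the graph $K_t\vee X$ has no copy of $H$.
\end{proposition}

\begin{proof}
Suppose to the contrary that $\phi$ embeds $H-W$ in $X$ for some set $W$ with $|W|\le t$.
Call the vertices outside $W$ \emph{kept}.

By (X1), a clique of $X$ meets at most two cells, and it has at most $2M$ vertices if it meets two.
Each block of $H$ contains more than $2m/3$ kept vertices that are adjacent to all other vertices of the block.
These are mapped into one cell, and then so are all kept vertices of the block, again by (X1).
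Since $4m/3>m+1$, different blocks are mapped into different cells.

We note two consequences.
First, $z^*\in W$, since otherwise $\phi(z^*)$ has at least $2M-t>M$ neighbors outside its cell.
Second,
\begin{equation}\label{eq:plug}
\text{if $y\in S$ is kept and $\phi(y)$ is a plug, then $y$ is an active plug of $H_0$.}
\end{equation}
Indeed, every other kept vertex of $S$ has at least $m_0-2-t>m-M$ kept neighbors in its block, so (X3) applies.

\medskip\noindent\textbf{Case 1}: some $x\in S_j$ is kept, where $j\in\{1,2\}$.

Suppose that some $y\in W_j$ is kept.
The edge $xy$ joins different blocks, so (X2) and \eqref{eq:plug} imply that $y$ is an active plug.
Now $y$ has kept neighbors in two blocks other than its own, namely the block of $x$ and the block containing its $M$ sockets.
This contradicts (X1).

Hence $W=W_j$.
Since $z^*\in W$, we have $j=1$, and all of $H_1$ is kept.
Let $C$ be the cell containing $\phi(Q_1)$.
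Each of the $m_0+h+1=m+\zeta\Delta+2$ vertices of $\phi(H_1)$ has more than $\zeta$ neighbors in $C$.
The only such vertices of $X$ are those of $C$ and $\zeta\Delta$ plugs, which is a contradiction.

\medskip\noindent\textbf{Case 2}: $S_1\cup S_2\subseteq W$.

Now $W$ contains at most $p-2$ vertices of $H_0$.
So the number $\ell$ of kept roots is at least $2$, and $W$ contains at most $\ell-2$ vertices of $H_0-R$.
The kept roots form a clique, so they lie in at most two blocks, and $\ell\le4$.

Suppose that two kept roots $u,v$ lie in the same block $C_x$.
They are non-adjacent in their picture, so we may assume $u\in Z_{xy}$ and $v\in Y_{xy}$.
At most two vertices of this picture are in $W$, so some $z\in Z_{yx}$ is kept.
Let the blocks $C_x$ and $C_y$ be mapped into the cells $C_{x'}$ and $C_{y'}$ of $X$.
Since $\phi(u)$ has more than $\zeta$ neighbors in $C_{y'}$, we have $\phi(u)\in Z_{x'y'}$.
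Likewise $\phi(z)\in Z_{y'x'}$, and hence its neighbor $\phi(v)$ is in $Y_{x'y'}$.
Thus $\phi(u)$ and $\phi(v)$ are non-adjacent, although $uv$ is a root edge.

Therefore exactly two roots $u,v$ are kept, they lie in different blocks, and $W=W_{uv}$.
By (X2) and \eqref{eq:plug}, we may assume that $u$ is an active plug.
Its $M$ sockets are adjacent to it in its picture, so they are not roots, and they are kept.
Together with $v$, they give $\phi(u)$ at least $M+1$ neighbors outside its cell.
This contradicts (X1).
\end{proof}

\section{Adding a non-edge}
\label{sec:add}

For each picture in $H_0$, choose a model in which it occurs, and let $B_0$ be the disjoint union of these models.
Then $H_0$ embeds in $X(B_0)$.

\begin{lemma}\label{lem:add}
Let $B$ be the disjoint union of a model and four copies of $B_0$, and let $\Lambda$ contain all marked vertices of $B$.
Then $K_t\vee X(B,\Lambda)$ is $H$-saturated.
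\end{lemma}

\begin{proof}
By Proposition~\ref{prop:free}, it suffices to show that adding a non-edge $ab$ creates a copy of $H$.
After deleting some plain vertices other than $a$ and $b$, we may assume that the expansion is $X(B)$.

The picture with roots $a,b$ has the same type as a picture $P$ in $H_0$, with roots $u,v$.
Map $P$ onto it, so that the root edge $uv$ goes to $ab$, and map $W_{uv}$ onto $K_t$.
At least two of the copies of $X(B_0)$ are disjoint from the image of $P$.
Embed the other pictures, without their roots, in one of them.
Embed $H_1-S_1$ and the two cliques of $H_2-S_2$ in three different cells of the other; each of these graphs has at most $m_0$ vertices.
Every edge of $H$ not yet considered has an end in $W_{uv}$, so this is an embedding.
\end{proof}

\begin{proposition}\label{prop:upper}
If $\beta<1$, then $\sat(n,H)\le\bigl(t+\tfrac12(m-1+g(\beta))+o(1)\bigr)n$.
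\end{proposition}

\begin{proof}
Fix a model $B_1$ with marked proportion $\beta_1<1$.
Let $B$ consist of four copies of $B_0$ and as many copies of $B_1$ as possible, subject to $X(B)$ having at most $n-t$ vertices.
The shortfall is bounded independently of $n$.
So for large $n$ we can enlarge that many cells of unmarked vertices, and obtain an expansion $X(B,\Lambda)$ on exactly $n-t$ vertices.
By Lemma~\ref{lem:add},
\[
\sat(n,H)\le tn+\tfrac12\bigl(m-1+g(\beta_1)\bigr)n+O(1).
\]
The claim follows, since $\beta_1$ can be arbitrarily close to $\beta$.
\end{proof}

\section{Sparse $H$-saturated graphs}
\label{sec:lower}

In this section, $n$ is sufficiently large, and $G$ is an $H$-saturated graph on $n$ vertices with
\begin{equation}\label{eq:sparse}
|E(G)|\le\Bigl(t+\frac{m-1}{2}+\frac1{m^3}\Bigr)n.
\end{equation}
We will extract a model from $G$.
Call a clique \emph{big} if it has exactly $m_0$ vertices.
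A \emph{chart} at a vertex $r$ of a graph $G'$ is an embedding of $P-v$ in $G'$ that sends $u$ to $r$, where $P$ is a picture with roots $u$ and $v$.
We call $u$ the root of the chart.
Every cell of $P-v$ contains a big clique.

\begin{lemma}\label{lem:hubs}
We have $G=K_t\vee G'$, where $G'$ has a chart at every vertex and has no copy of $H_1$ or $H_2$.
\end{lemma}

\begin{proof}
Let $x_0$ be a vertex of minimum degree, let $A=N(x_0)$, and let $G_0=G-A-x_0$.
By \eqref{eq:sparse}, $|A|=O(1)$.
For $y\in V(G_0)$, let
\[
T_y=N(y)\cap A\qquad\text{and}\qquad w(y)=\deg_G(y)+|T_y|.
\]
A copy of $H$ in $G+x_0y$ sends some edge $e$ to $x_0y$.
Then $|T_y|\ge c(e)$, and $\deg_G(y)\ge D(e)-1$ by the choice of $x_0$.
Lemma~\ref{lem:weights} gives $w(y)\ge w_0:=2t+m-1$.
Call $y$ \emph{light} if $w(y)=w_0$, and \emph{heavy} otherwise.
If $y$ is light, then $e$ is a root edge, $|T_y|=t$, and $y$ has degree $m-1$ in $G_0$.

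Since $2|E(G)|\ge\sum_{y}w(y)$, inequality \eqref{eq:sparse} yields $\sum_y(w(y)-w_0)\le2n/m^3+O(1)$.
A heavy vertex $y$ has degree at most $w(y)\le2m(w(y)-w_0)$.
So the degrees of the heavy vertices sum to at most $4n/m^2+O(1)$.
Call $y\in V(G_0)$ \emph{clean} if all vertices within distance $2$ of $y$ in $G_0$ are light.
At most $(m+1)(4n/m^2+O(1))$ vertices of $G_0$ are not clean, so at least $n/2$ are clean.
Also, each vertex of $G_0$ is within distance $2$ in $G_0$ of at most $m^2$ clean vertices.

Suppose that $y$ is clean, that $r\ne y$ is not adjacent to $y$, and that all common neighbors of $r$ and $y$ lie in $T_y$.
By Lemma~\ref{lem:weights}, a copy of $H$ in $G+ry$ sends a root edge $uv$ to $ry$, and sends $W_{uv}$ onto $T_y$.
Hence
\begin{equation}\label{eq:chart}
\text{$T_y$ is a clique, $r$ is adjacent to all of $T_y$, and $G-T_y$ has a chart at $r$.}
\end{equation}
In particular, \eqref{eq:chart} holds whenever $r\in V(G_0)$ is at distance more than $2$ from $y$ in $G_0$.
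Any two clean vertices are that far from a third, so $T_y$ is the same set $T$ for all clean $y$.
Thus every vertex of $G_0$ is adjacent to all of $T$ and has a chart in $G':=G-T$.
It follows that no light vertex has a neighbor in $(A\cup\{x_0\})\setminus T$.
So \eqref{eq:chart} also holds for each $r$ in this set and any clean $y$.
This proves that $G=K_t\vee G'$ and that $G'$ has a chart at every vertex.

The chart at a clean vertex $y$ contains a big clique within distance $2$ of $y$ in $G'$, and hence in $G_0$.
Each vertex lies in the cliques of at most $m^2$ clean vertices.
Choosing greedily, we find at least $n/(2m^3)$ disjoint big cliques in $G'$.
Suppose that $G'$ has a copy of $H_j$ for some $j\in\{1,2\}$.
By Lemma~\ref{lem:pieces}, we can embed the other components of $H-W_j$ in big cliques disjoint from this copy and from each other.
Mapping $W_j$ onto $T$ then embeds $H$ in $G$, which is a contradiction.
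\end{proof}

\begin{lemma}\label{lem:clusters}
There is a partition of $V(G')$ into sets, called \emph{clusters}, with the following properties.
\begin{enumerate}
\item Every cluster has between $m-1$ and $m_0+h$ vertices, each with at least $0.9m$ neighbors in the cluster.
\item Every chart maps each cell into a cluster, and maps different cells into different clusters.
\item Say that a vertex is \emph{attached} to a cluster $C$ if it lies outside $C$ and has at least $M-1$ neighbors in $C$.
At most $\zeta\Delta+2$ vertices are attached to $C$, and each has at most $2M+h$ neighbors in $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be a big clique of $G'$.
Then
\begin{equation}\label{eq:volume}
\text{at most $h$ vertices outside $Q$ have at least $M/2$ neighbors in $Q$.}
\end{equation}
Otherwise, since $M/2\ge3t(h+1)$, we could greedily choose disjoint neighborhoods and obtain a copy of $H_1$.

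Call big cliques $Q$ and $Q'$ \emph{equivalent} if $|Q\cap Q'|\ge M/2$.
By \eqref{eq:volume}, this implies $|Q'\setminus Q|\le h$, so it is an equivalence relation.
The \emph{cluster} of a class is the set of vertices with at least $0.9m$ neighbors in some member of the class.
It contains every member $Q$.
Each of its vertices has at least $0.9m-h$ neighbors in $Q$, so by \eqref{eq:volume} at most $h$ of them lie outside $Q$.

We claim that
\begin{equation}\label{eq:foreign}
\text{a vertex in the cluster of one class has at most $2M$ neighbors in a big clique of another.}
\end{equation}
Suppose that $r$ has at least $0.9m$ neighbors in $Q'$ and more than $2M$ neighbors in an inequivalent big clique $Q$.
Then $r$ and its neighbors in $Q'\setminus Q$ form a clique on at least $3m/4$ vertices.
Also, $Q\setminus\{r\}$ contains a set of $m_0-1$ vertices that includes $2M$ neighbors of $r$.
This gives a copy of $H_2$, so the claim holds.
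In particular, the clusters of different classes are disjoint.

In a chart, each cell contains a big clique of non-plugs, and every vertex of the cell has at least $m_0-1-M\ge0.9m$ neighbors in it.
So the cell is mapped into a cluster.
It has at least $m-1$ vertices, and $2(m-1)>m_0+h$, so different cells are mapped into different clusters.
Since every vertex has a chart, the clusters cover $V(G')$, and each has at least $m-1$ vertices.

Finally, let $C$ be the cluster of the class of $Q$.
Every vertex in $C$ or attached to $C$ has at least $M/2$ neighbors in $Q$.
By \eqref{eq:volume}, at most $m_0+h-(m-1)=\zeta\Delta+2$ vertices are attached to $C$.
The bound on their neighbors follows from \eqref{eq:foreign}.
\end{proof}

Let $B'$ be the graph whose vertices are the clusters, where two clusters are adjacent if each contains at least $\zeta-1$ vertices attached to the other.

\begin{lemma}\label{lem:model}
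The graph $B'$ is a model.
If a chart at a vertex of a cluster $C$ has its root in the cell $C_x$, then $C$ is marked if and only if $x$ is marked.
\end{lemma}

\begin{proof}
Since $(\Delta+1)(\zeta-1)>\zeta\Delta+2$, the graph $B'$ has maximum degree at most $\Delta$.
Consider a chart at a vertex of $C$.
Its cells are indexed by a set $U$ of vertices of a model $B$, and $B[U]$ contains the $\rho$-ball at $x$.
The chart omits only one vertex of its picture.
So for all adjacent $y,y'\in U$, it contains at least $\zeta-1$ plugs of $Z_{yy'}$ and at least $M-1$ sockets of $Y_{y'y}$.
By Lemma~\ref{lem:clusters}, the chart induces an embedding of $B[U]$ in $B'$ that sends $x$ to $C$.
By Lemma~\ref{lem:ball}, the $\rho$-balls at $x$ and at $C$ are isomorphic.
Both statements follow.
\end{proof}

\begin{proposition}\label{prop:lower}
The graph $G'$ has average degree at least $m-1+g(\beta)$.
\end{proposition}

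\begin{proof}
Let $\lambda$ be the average degree of $X(B')$.
By Lemma~\ref{lem:model}, $m-1+g(\beta)\le\lambda\le m$.
Fix a cluster $C$, and let $\mu=m+1$ if $C$ is marked and $\mu=m$ otherwise.
It suffices to show that
\begin{equation}\label{eq:cost}
\sum_{r\in C}\bigl(\deg_{G'}(r)-\lambda\bigr)\ge\mu(\mu-1-\lambda),
\end{equation}
because the right sides sum to zero over all clusters.

Fix a chart at each $r\in C$.
By Lemma~\ref{lem:model}, its root lies in a cell of a picture with $\mu$ vertices in that cell.
The omitted root is not adjacent to it, so $\deg_{G'}(r)\ge\mu-1$.

If the root of the chart at $r$ is a plug, then $r$ is attached to a neighbor of $C$ in $B'$.
If it is a socket, then $r$ is adjacent to a vertex attached to $C$.
By Lemma~\ref{lem:clusters}, these two cases account for at most $\Delta h+h(2M+h)<m-1$ vertices.
So the chart at some vertex of $C$ has a plain root.
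A plain vertex is adjacent to the rest of its cell, so this chart omits no vertex of that cell.
The image $C^*\subseteq C$ of the cell therefore has exactly $\mu$ vertices.

If $C=C^*$, then \eqref{eq:cost} holds.
Otherwise, a vertex of $C\setminus C^*$ has at least $0.9m$ neighbors in $C$, and at least $m/2$ of them are images of plain vertices.
These images are also adjacent to the rest of $C^*$, so they have degree at least $\mu$.
Since $|C|-\mu\le h$ and $\mu-1-\lambda\ge-1$, the left side of \eqref{eq:cost} is at least
\[
|C|(\mu-1-\lambda)+\frac m2\ge\mu(\mu-1-\lambda)-h+\frac m2,
\]
so \eqref{eq:cost} holds again.
\end{proof}

Assumption \eqref{eq:sparse} requires the value of the rule to be small in terms of $m$, while $m$ depends on the rule.
We resolve this with Kleene's recursion theorem~\cite[Chapter 11]{Rogers}, in the following form.
Let $E_e$ be the set of rationals listed by program number $e$.
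For every total computable function $f$, there is an $e$ with $E_e=E_{f(e)}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $e$, compute the rule of Proposition~\ref{prop:rule} for program $e$, and then the integer $m=m_e$ of \eqref{eq:parameters}.
Since $\alpha$ is upper semicomputable, we can compute the number $f(e)$ of a program that lists
\[
\Bigl\{x\in\mathbb Q\cap[0,1]:\ m_e^3\cdot\frac{(m_e+1)x}{m_e+x}>\alpha\Bigr\}.
\]
Choose $e$ with $E_e=E_{f(e)}$, and let $m=m_e$.
Then $E_e=\mathbb Q\cap(\beta,1]$, where $g(\beta)=\alpha/m^3$.
By Proposition~\ref{prop:rule}, the rule for $e$ has value $\beta<1$.
Let $H$ and $t$ be constructed from this rule as in Section~\ref{sec:properties}.

By Proposition~\ref{prop:upper},
\[
\sat(n,H)\le\Bigl(t+\frac{m-1}{2}+\frac{\alpha}{2m^3}+o(1)\Bigr)n.
\]
So for large $n$, an $H$-saturated graph with $n$ vertices and $\sat(n,H)$ edges satisfies \eqref{eq:sparse}.
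By Lemma~\ref{lem:hubs} and Proposition~\ref{prop:lower},
\[
\sat(n,H)\ge\Bigl(t+\frac{m-1}{2}+\frac{\alpha}{2m^3}\Bigr)(n-t).
\]
Hence the theorem holds with $a=t+(m-1)/2$ and $b=2m^3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For the first statement, take $\alpha=\sqrt2-1$ and $\alpha=\pi-3$.
For the second, take $\alpha$ upper semicomputable but not computable.
Then $\sigma(H)$ has the same two properties, and in particular it is irrational.
If either item failed, then an algorithm could list the rationals less than $\sigma(H)$; for the second item, it would search through all proofs.
The rationals greater than $\sigma(H)$ can also be listed, so $\sigma(H)$ would be computable.
\end{proof}

\section{Induced-saturated graphs for families}
\label{sec:induced}

Two vertices are \emph{twins} if they have the same closed neighborhood.
Let $B[K_3]$ be obtained from $B$ by replacing each vertex with three twins.

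\begin{proof}[Proof of Theorem~\ref{thm:induced}]
Given a Turing machine, consider a program that lists $\mathbb Q\cap(0,1]$ if the machine halts and lists nothing otherwise.
Proposition~\ref{prop:rule} gives a rule that has a model if and only if the machine halts.
A graph has the form $B[K_3]$ exactly when every class of twins has size divisible by $3$, and then $B$ is recovered by keeping a third of each class.
Both the test and the recovery are local.
So we can compute a second rule whose models are the graphs $B[K_3]$ with $B$ a model of the first.
Let $d$ be its degree and $\rho\ge2$ its radius.
We may assume that the root of every allowed ball has at least two twins other than itself.

A \emph{frame} is a graph $A$ of maximum degree at most $d$ with a specified edge $uv$, such that the $\rho$-balls of $A$ at $u$ and at $v$ are allowed and their union is $A$.
Let $\mathcal H$ consist of
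\begin{enumerate}
\item all graphs on $d+2$ vertices that have a vertex of degree $d+1$;
\item for each frame $(A,uv)$, all graphs on $V(A)$ that contain $A-uv$ but not the edge $uv$.
\end{enumerate}
This family is finite and can be computed from the machine.
We show that an $\mathcal H$-induced-saturated graph exists if and only if the second rule has a model.

Let $G$ be a model.
It is $d$-regular, so it contains no member of the first kind, and adding any edge creates an induced one.
Deleting an edge $uv$ creates an induced member of the second kind, on the union of the balls at $u$ and $v$.
Suppose that $G$ itself has an induced member of the second kind, coming from a frame $(A,uv)$.
Let $u'\notin\{u,v\}$ be a twin of $u$ in $A$.
The closed neighborhoods of $u$ and $u'$ in $G$ share at least $d$ of their $d+1$ vertices.
Both are unions of triples of twins, so they are equal.
But $v$ is adjacent to $u'$ and not to $u$, which is a contradiction.
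Thus $G$ is $\mathcal H$-induced-saturated.

Conversely, let $G$ be $\mathcal H$-induced-saturated.
Then $G$ has maximum degree at most $d$.
It has an edge, since every member of $\mathcal H$ has at least two edges.
Deleting any edge $ab$ creates an induced member of the second kind, coming from some frame $(A,uv)$.
If $ab\ne uv$, then the same vertices induce a member of $\mathcal H$ in $G$.
So $ab=uv$, and $A$ is a subgraph of $G$.
By Lemma~\ref{lem:ball}, the $\rho$-balls of $G$ at $a$ and at $b$ are allowed.
Hence the non-isolated vertices of $G$ form a model.

Therefore an $\mathcal H$-induced-saturated graph exists if and only if the machine halts.
\end{proof}

\end{document}
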